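\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ph}{\varphi}

\title{Spin States with Minimal Variance:\\ Convexity, Ordering and Bifurcation of the S{\o}rensen--M{\o}lmer Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The precision of spectroscopy with a spin $J$ is limited by the least variance that one spin component can have when the mean of an orthogonal component is fixed. S{\o}rensen and M{\o}lmer computed this trade-off curve $F_J$ in 2001 and derived from it a widely used test of entanglement depth. The test relies on properties of the curves that were observed numerically. We prove them for every spin. The curve $F_J$ is strictly convex, it decreases with $J$, and for integer $J$ the optimal state is unique and centered. For integer $J$ we also prove that $F_J(\sqrt{X})$ is convex, as the tests for Dicke states require. For half-integer $J$ we show that the optimal state bifurcates at exactly one polarization. This polarization was found to lie between $0.83$ and $0.88$ for $1<J<100$. We show that it nevertheless tends to one, as $1-(1+o(1))/\log J$. The main tool is a Hill equation with a complex potential, whose discriminant has nonnegative Taylor coefficients in the centering parameter.
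\end{abstract}

\section{Introduction}

How quiet can a spin be made without losing its signal? In a Ramsey experiment the signal is proportional to the mean of one component, say $J_x$, and the noise is the spread of an orthogonal component $J_z$ \cite{Wineland}. An eigenstate of $J_z$ has no noise and no signal. The fully polarized state has the largest signal, but its variance is $J/2$. The useful states lie in between, and one would like to know the best of them.

\subsection{The S{\o}rensen--M{\o}lmer curves}

Let $J\in\{\frac12,1,\frac32,\dots\}$. We call $J$ a \emph{half-integer} if $2J$ is odd. In the basis $|m\rangle$, $m=-J,\dots,J$, we have $J_z|m\rangle=m|m\rangle$, and $J_x$ is the symmetric tridiagonal matrix with zero diagonal and
\[
\langle m+1|J_x|m\rangle=\tfrac12 b_m,\qquad b_m=\sqrt{(J-m)(J+m+1)} .
\]

\begin{definition}
For $-1\le X\le 1$, let
\begin{equation}\label{eq:F}
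F_J(X)=\frac1J\min\big\{\Var_\rho(J_z)\ :\ \av{J_x}_\rho=JX\big\},
\end{equation}
where $\rho$ runs over all density matrices. We call a minimizer a \emph{maximally squeezed state} of polarization $X$. We also put $G_J(X)=F_J(\sqrt X)$ for $0\le X\le1$.
\end{definition}

The function $F_J$ is even. It was introduced by S{\o}rensen and M{\o}lmer \cite{SM} (with the axes $x$ and $z$ exchanged) to detect entanglement. A state of $N$ particles of spin $j$ is \emph{$k$-producible} if it is a mixture of product states whose factors involve at most $k$ particles each. Their criterion says that the collective spin of such a state obeys
\begin{equation}\label{eq:depth}
\Var(J_z)\ \ge\ Nj\,F_{kj}\Big(\frac{\av{J_x}}{Nj}\Big).
\end{equation}
A violation shows that more than $k$ particles are entangled. This criterion and its variants for Dicke states \cite{Lucke,Vit} are standard tools in experiments \cite{Gross,Riedel,Lucke}.

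\subsection{Contribution}

The variance is concave in $\rho$, so \eqref{eq:F} is not a convex program, and the shape of $F_J$ does not follow from general principles. The following statements were found numerically in \cite{SM,Vit}.
\begin{enumerate}
\item[(a)] For integer $J$, maximally squeezed states have $\av{J_z}=0$. This is what allows $F_J$ to be computed by diagonalizing $J_z^2-\lambda J_x$.
\item[(b)] $F_J$ is convex. This is used to pass to products and mixtures in \eqref{eq:depth}.
\item[(c)] $F_J$ decreases with $J$. This is used for groups whose total spin is less than $kj$.
\item[(d)] $G_J$ is convex. This is used in the criteria for Dicke states.
\item[(e)] For half-integer $J$ there is one critical polarization, below which the maximally squeezed state splits into two states with opposite nonzero $\av{J_z}$.
\end{enumerate}
We prove (a), (b), (c) and (e) in full. We prove (d) for integer $J$, which is the case used in practice \cite{Vit}. We also locate the critical polarization for large $J$.

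\subsection{Related Work}

S{\o}rensen and M{\o}lmer \cite{SM} argue for convexity in the range where the optimal state is centered. Their argument takes (a) as input and does not cover half-integer spins below the bifurcation. Vitagliano et al.\ \cite{Vit} record (a), (b) and (d) as numerical observations, and point out that $F_J$ must be replaced by its convex hull wherever (b) fails. Further work builds on these curves, for instance \cite{Hyllus,Fadel}. We know of no earlier proof of any of (a)--(e) for general $J$.

Several of our tools are known. Writing a variance as a minimum over shifts, which turns the convex hull of an uncertainty region into a ground state problem, is the method of \cite{DSW}. For the time-frequency uncertainty of sequences, Parhizkar, Barbotin and Vetterli \cite{PBV} use a Lagrange multiplier to reach a tridiagonal eigenvalue problem, which Fourier series turn into Mathieu's equation. We use the same two steps. The representation of spin Hamiltonians by differential operators is classical \cite{UZ,ADS}, and for a centered state it gives the Whittaker--Hill equation \cite{MW}. For (d) we use the Lee--Yang theorem of Suzuki and Fisher \cite{SF}. The new step is the control of the shift, which enters the potential as an imaginary term (Lemma~\ref{lem:pos}).

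\section{Main Results}

For $\lambda>0$ and real $s$, let
\[
H(\lambda,s)=(J_z-s)^2-\lambda J_x .
\]
By the Perron--Frobenius theorem, its lowest eigenvalue $E_J(\lambda,s)$ is simple and has a unit eigenvector $\psi_{\lambda,s}$ with positive entries. Both are analytic in $(\lambda,s)$. The reflection $m\mapsto-m$ exchanges $\psi_{\lambda,s}$ and $\psi_{\lambda,-s}$. Since $\Var(J_z)=\min_s\av{(J_z-s)^2}$,
\begin{equation}\label{eq:cE}
\cE_J(\lambda):=\min_\rho\big[\Var_\rho(J_z)-\lambda\av{J_x}_\rho\big]=\min_sE_J(\lambda,s).
\end{equation}
Testing with an eigenstate of $J_z$ shows that $\cE_J\le0$. Our first theorem settles (a) and (b).

\begin{theorem}\label{thm:convex}
For every $J$ and $\lambda>0$, the set of minimizers of $E_J(\lambda,\cdot)$ is $\{\pm s_J(\lambda)\}$, where $s_J(\lambda)=0$ for integer $J$ and $0\le s_J(\lambda)<\frac12$ for half-integer $J$. The function $F_J$ is strictly convex on $[-1,1]$, and
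\begin{equation}\label{eq:dual}
F_J(X)=\sup_{\lambda>0}\Big[\lambda |X|+\frac{\cE_J(\lambda)}{J}\Big].
\end{equation}
For $0<X<1$ the derivative $\lambda=F_J'(X)$ exists, and the maximally squeezed states are exactly $\psi_{\lambda,\pm s_J(\lambda)}$.
\end{theorem}
\begin{proof} See Section~\ref{sec:convex}. \end{proof}

The next theorem settles (c), and (d) for integer spin. It compares integer with half-integer spins, although their optimal states are of different kinds.

\begin{theorem}\label{thm:order}
For every $J$ and $\lambda>0$,
\begin{equation}\label{eq:order}
\frac{\cE_{J+1/2}(\lambda)}{J+1/2}<\frac{\cE_J(\lambda)}{J}.
\end{equation}
Consequently $F_{J+1/2}(X)<F_J(X)$ for $0<|X|<1$. Moreover, $G_J$ is convex for every integer $J$.
\end{theorem}
\begin{proof} See Section~\ref{sec:order}. \end{proof}

\begin{corollary}
Inequality \eqref{eq:depth} holds for every $k$-producible state of $N$ particles of spin $j$. If $k$ divides $N$, equality is attained at every polarization.
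\end{corollary}
\begin{proof}
Put $J=kj$. The space of $n\le k$ particles is a direct sum of spins $S\le nj$. By \eqref{eq:order}, $\cE_S\ge(S/J)\cE_J\ge(nj/J)\cE_J$, where $\cE_0=0$. So $\Var(J_z)-\lambda\av{J_x}\ge(nj/J)\cE_J(\lambda)$ for every state of these particles. The left side is additive over products and concave under mixing. Hence it is at least $(Nj/J)\cE_J(\lambda)$ on $k$-producible states, and \eqref{eq:dual} gives \eqref{eq:depth}. Products of identical maximally squeezed states of spin $kj$ give equality.
\end{proof}

\begin{remark}
Observations 1 and 2 of \cite{Vit} derive criteria for Dicke states from \eqref{eq:depth} and the convexity of $G_J$. For integer $kj$, both inputs are now proved.
\end{remark}

It remains to decide when $s_J(\lambda)$ vanishes for half-integer spin. Let $X_J(\lambda)$ be the common polarization of the states $\psi_{\lambda,\pm s_J(\lambda)}$.

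\begin{theorem}\label{thm:bif}
For every half-integer $J$ there is $\lambda_J^c\in(0,\infty)$ such that $s_J(\lambda)>0$ if and only if $\lambda<\lambda_J^c$. Put $X_J^c=X_J(\lambda_J^c)$. There are exactly two maximally squeezed states for $0<X<X_J^c$, and exactly one for $X_J^c\le X\le1$. As $J\to\infty$,
\begin{equation}\label{eq:asym}
\lambda_J^c\sim\frac{(\log J)^2}{8J},\qquad 1-X_J^c\sim\frac1{\log J}.
\end{equation}
\end{theorem}
\begin{proof} See Section~\ref{sec:bif}. \end{proof}

S{\o}rensen and M{\o}lmer report $0.83<X_J^c<0.88$ for $\frac32\le J<100$. By \eqref{eq:asym}, $X_J^c$ eventually leaves this window. At any fixed polarization $0<X<1$, the symmetry is broken for all large half-integer spins.

\begin{example}
For $J=\frac12$ we have $E_J=s^2+\frac14-\sqrt{s^2+\lambda^2/4}$, so $\lambda^c_J=X^c_J=1$. For $J=\frac32$ we have $E_J(\lambda,0)=\frac54-\frac\lambda2-\sqrt{1+\lambda+\lambda^2}$, and $\partial_s^2E_J(\lambda,0)$ vanishes when
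\[
(\lambda^2-3\lambda+8)\sqrt{1+\lambda+\lambda^2}=10-\lambda+2\lambda^2-2\lambda^3 .
\]
This gives $\lambda^c_J\approx0.734$ and $\av{J_x}\approx1.318$, in agreement with the Monte Carlo value $1.32$ in \cite{SM}.
\end{example}

\section{Proof of Theorems \ref{thm:convex} and \ref{thm:order}}

We first move the eigenvalue problem to the circle. Throughout, $E_0=E_J(\lambda,0)$ and $\sigma=(-1)^{2J}$. The smallest diagonal entry of $H(\lambda,0)$ shows that $E_0\le\frac14$.

\subsection{Properties of the Ground States}

To a vector $\psi$ associate the function
\[
\Psi(\ph)=\sum_{m=-J}^J\binom{2J}{J+m}^{1/2}\psi_m\,e^{im\ph}.
\]
Then $J_z$ acts as $-i\partial_\ph$ and $J_x$ acts as $J\cos\ph-\sin\ph\,\partial_\ph$. So $H(\lambda,s)\psi=E\psi$ reads
\begin{equation}\label{eq:ince}
(-i\partial_\ph-s)^2\Psi+\lambda\sin\ph\,\Psi'-\lambda J\cos\ph\,\Psi=E\Psi .
\end{equation}
The substitution $\Psi=e^{is\ph-(\lambda/2)\cos\ph}\,y$ turns this into the Hill equation
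\begin{equation}\label{eq:hill}
-y''+(U+i\lambda s\sin\ph)\,y=Ey,\qquad U=U_J=\frac{\lambda^2}{4}\sin^2\ph-\lambda\big(J+\tfrac12\big)\cos\ph .
\end{equation}
The condition $\Psi(\ph+2\pi)=\sigma\Psi(\ph)$ becomes
\begin{equation}\label{eq:floquet}
y(\ph+2\pi)=\sigma e^{-2\pi is}\,y(\ph).
\end{equation}
Let $\Delta(E,s)$ be the discriminant of \eqref{eq:hill}, that is, the trace of its transfer matrix over one period, and put
\[
D(E,s)=\Delta(E,s)-2\sigma .
\]
This function is entire in $(E,s)$. It is even in $s$, by the reflection $\ph\mapsto-\ph$. The transfer matrix has determinant one, so \eqref{eq:hill} has a nonzero solution satisfying \eqref{eq:floquet} if and only if
\begin{equation}\label{eq:disc}
D(E,s)=-4\sigma\sin^2\pi s .
\end{equation}

\begin{lemma}\label{lem:spec}
Let $s$ and $E$ be real. If $E$ is an eigenvalue of $H(\lambda,s)$, then \eqref{eq:disc} holds. The converse is true when $|s|\le\frac12$ and $E<1$.
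\end{lemma}
\begin{proof}
The first claim was just shown. For the converse, \eqref{eq:disc} gives a nonzero smooth solution $\Psi=\sum_{m\in J+\mathbb Z}a_me^{im\ph}$ of \eqref{eq:ince}. We must show that $a_m=0$ for $|m|>J$. The coefficients decay faster than any power and satisfy
\[
\big((m-s)^2-E\big)a_m=\tfrac\lambda2\big[(J-m+1)a_{m-1}+(J+m+1)a_{m+1}\big].
\]
For $m=J+1$ the coefficient of $a_J$ vanishes. Define positive weights by $\omega_{J+1}=1$ and $(m-J)\omega_{m+1}=(J+m+1)\omega_m$. They grow polynomially. Multiply the recurrence by $\omega_m\overline{a_m}$, sum over $m\ge J+1$, and take real parts. The terms on the right cancel in pairs, so
\[
\sum_{m\ge J+1}\omega_m\big((m-s)^2-E\big)|a_m|^2=0 .
\]
Here $(m-s)^2\ge1>E$, so these $a_m$ vanish. The case $m\le-J-1$ is symmetric.
\end{proof}

Let $K$ be the self-adjoint operator $-\partial_\ph^2+U$ with the boundary condition $y(\ph+2\pi)=\sigma y(\ph)$. Lemma~\ref{lem:spec} with $s=0$ shows that \emph{$E_0$ is the lowest eigenvalue of $K$}. This leads to the key lemma.

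\begin{lemma}\label{lem:pos}
For real $E\le E_0$,
\[
D(E,s)=\sum_{k\ge0}D_k(E)\,s^{2k}\qquad\text{with all } D_k(E)\ge0,
\]
and $D(E,\cdot)$ is not constant. Further, $D_0(E_0)=0$, and $D_0(E)\to+\infty$ as $E\to-\infty$.
\end{lemma}
\begin{proof}
The zeros of $D_0(E)=\Delta(E,0)-2\sigma$ are the eigenvalues of $K$, and the discriminant of a real potential tends to $+\infty$ as $E\to-\infty$ \cite{MW}. So $D_0(E_0)=0$, and $D_0(E)>0$ for $E<E_0$.

Fix $E<E_0$ and suppose that $D(E,s)=0$ for a complex $s$. Then \eqref{eq:hill} has a nonzero solution $y$ in the domain of $K$, and
\[
0<\av{y,(K-E)y}=-i\lambda s\int_{-\pi}^{\pi}|y|^2\sin\ph\,d\ph .
\]
Hence $s^2<0$. By Gronwall's inequality $|D(E,s)|\le Ce^{C|s|}$. Thus $D$ is an entire function of $u=s^2$ of order at most $\frac12$, with only negative zeros $-u_n$. Hadamard's theorem gives $D=D_0(E)\prod_n(1+u/u_n)$, so all $D_k(E)\ge0$. The case $E=E_0$ follows by continuity.

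Finally, for $s=i\tau$ with real $\tau$, the potential $U-\lambda\tau\sin\ph$ is real. Each of its periodic and antiperiodic eigenvalues is continuous in $\tau$ and tends to $-\infty$ as $\tau\to\infty$, by the min-max principle with test functions supported in $(\pi/4,3\pi/4)$. So eigenvalues of both kinds cross $E$, and $\Delta(E,\cdot)$ takes both values $2$ and $-2$.
\end{proof}

We also need the centered problem in the eigenbasis of $J_x$. Put $n=2J$ and
\[
h_k=\cos^{n-k}(\ph/2)\,\sin^k(\ph/2),\qquad k=0,\dots,n .
\]

\begin{lemma}\label{lem:xbasis}
The function $\Psi$ associated with $\psi_{\lambda,0}$ is a combination of the $h_k$ with even $k$, and all its coefficients are positive. The number $E_0/J+\lambda-\frac12$ is the lowest eigenvalue of the symmetric tridiagonal matrix $T_n$, indexed by the even $k\in[0,n]$, with diagonal entries $\delta_k$ and $(k,k+2)$ entries $-\sqrt{\nu_k}$, where
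\[
\delta_k=k\Big(1-\frac{k-2\lambda}{n}\Big),\qquad
\nu_k=\frac{(k+1)(k+2)}4\Big(1-\frac kn\Big)\Big(1-\frac{k+1}n\Big).
\]
\end{lemma}
\begin{proof}
The $h_k$ form a basis of our space of functions. They satisfy $J_xh_k=(J-k)h_k$ and
\[
-4h_k''=\big(n+2k(n-k)\big)h_k-k(k-1)h_{k-2}-(n-k)(n-k-1)h_{k+2}.
\]
The function $\Psi$ is even, so it involves only even $k$. On these, $H(\lambda,0)$ is tridiagonal with negative off-diagonal entries. The Perron--Frobenius theorem and $\Psi(0)>0$ give the first claim. Symmetrizing the matrix of $H(\lambda,0)/J+\lambda-\frac12$ gives $T_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

\emph{Integer spin.} Suppose that $s\ne0$ and $E=E_J(\lambda,s)\le E_0$. Then $D(E,s)>0$ by Lemma~\ref{lem:pos}, whereas $D(E,s)\le0$ by \eqref{eq:disc}. So $s=0$ is the only minimizer.

\medskip\noindent
\emph{Half-integer spin.} Now \eqref{eq:disc} reads $\Phi(E,s^2)=0$, with the entire function
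\[
\Phi(E,u)=D(E,\sqrt u)-4\sin^2(\pi\sqrt u).
\]
The derivative of $-4\sin^2(\pi\sqrt u)$ is $-2\pi\sin(2\pi\sqrt u)/\sqrt u$, which is strictly increasing on $(0,\frac14]$. By Lemma~\ref{lem:pos}, $\Phi(E,\cdot)$ is therefore strictly convex on $[0,\frac14]$ for $E\le E_0$. We also have the implication
\begin{equation}\label{eq:lower}
E\le E_0,\quad 0\le s\le\tfrac12,\quad\Phi(E,s^2)<0\qquad\Longrightarrow\qquad E_J(\lambda,s)<E .
\end{equation}
Indeed, $\Phi(E',s^2)\ge D_0(E')-4\to\infty$ as $E'\to-\infty$. So $\Phi(E',s^2)=0$ for some $E'<E$, and $E'$ is an eigenvalue of $H(\lambda,s)$ by Lemma~\ref{lem:spec}.

Let $s\ge0$ be a minimizer, and write $\cE=\cE_J(\lambda)\le E_0$. If $s>\frac12$, let $s'\le\frac12$ be its distance to $\mathbb Z$. Since $D(\cE,\cdot)$ is strictly increasing on $[0,\infty)$, we get $\Phi(\cE,s'^2)<\Phi(\cE,s^2)=0$. By \eqref{eq:lower} this contradicts minimality. Thus $s\le\frac12$.

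Suppose that some $s_1\in(0,\frac12]$ is a minimizer. Differentiating the identity $\Phi(E_J(\lambda,s),s^2)=0$ at $s_1$ gives $\partial_u\Phi(\cE,s_1^2)=0$. By strict convexity, $\Phi(\cE,\cdot)$ has no other zero in $[0,\frac14]$, so there is no other minimizer in $[0,\frac12]$. Also $s_1\neq\frac12$, because $\partial_u\Phi(\cE,\frac14)>0$. This proves the first assertion.

\medskip\noindent
\emph{Convexity.} If $\rho$ attains \eqref{eq:cE} and $s=\av{J_z}_\rho$, then $\tr\rho H(\lambda,s)=\cE_J(\lambda)$. It follows that the minimizers in \eqref{eq:cE} are exactly $\psi_{\lambda,\pm s_J(\lambda)}$. Both have polarization $X_J(\lambda)>0$. Therefore
\begin{equation}\label{eq:support}
F_J(X)\ge\lambda X+\cE_J(\lambda)/J,\qquad\text{with equality if and only if }X=X_J(\lambda).
\end{equation}
The function $s_J$ is continuous, being the unique minimizer on a compact interval. Hence $X_J$ is continuous. Comparison with the fully polarized state gives $1-X_J(\lambda)\le1/(2\lambda)$. Since $\cE_J\le0$, the optimal variance is at most $\lambda J$. So as $\lambda\to0$ the optimal states approach eigenstates of $J_z$, and $X_J(\lambda)\to0$. Thus $X_J$ takes every value in $(0,1)$.

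By \eqref{eq:support} and evenness, $F_J$ has at each point with $0<|X|<1$ a supporting line that touches the graph only there. At $X=0$ the horizontal axis is such a line. So $F_J$ is strictly convex. It is lower semicontinuous by compactness, hence continuous on $[-1,1]$, and \eqref{eq:dual} follows. The maximally squeezed states of polarization $X_J(\lambda)$ are the minimizers in \eqref{eq:cE}.

If $F_J$ had two supporting slopes $\lambda_1\ne\lambda_2$ at some $X\in(0,1)$, an optimal vector would be an eigenvector of both $H(\lambda_1,s)$ and $H(\lambda_2,s)$, with $s=\av{J_z}$. It would then be a positive eigenvector of $J_x$, which forces $X=1$. So $F_J$ is differentiable on $(0,1)$. \qed

\subsection{Proof of Theorem \ref{thm:order}}\label{sec:order}

Put $J'=J+\frac12$ and $p=J'/J$. We prove $\cE_{J'}(\lambda)<p\,\cE_J(\lambda)$ in three cases.

\medskip\noindent
\emph{Case 1: $J$ is a half-integer.} Let $\varepsilon$ be the lowest \emph{periodic} eigenvalue of $-\partial_\ph^2+U_J$. Let $y$ be the solution of \eqref{eq:hill} that comes from $\psi_{\lambda,s_J(\lambda)}$. Multiply \eqref{eq:hill} by $\bar y$, integrate over a period and take real parts. Since $|y|$ is periodic and $\big||y|'\big|\le|y'|$,
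\[
\cE_J\int|y|^2=\int\big(|y'|^2+U_J|y|^2\big)\ge\varepsilon\int|y|^2 .
\]
So $\cE_J\ge\varepsilon$. Write the positive periodic eigenfunction for $\varepsilon$ as $e^{(\lambda/2)\cos\ph}\,\Theta$. Then $\Theta$ solves \eqref{eq:ince} with $s=0$ and $E=\varepsilon$, so it is not constant. The function $y_*=e^{(\lambda/2)\cos\ph}\,\Theta^p$ satisfies
\[
-y_*''+U_{J'}\,y_*=\big(p\varepsilon-p(p-1)(\Theta'/\Theta)^2\big)y_* .
\]
Its Rayleigh quotient is less than $p\varepsilon$. As $J'$ is an integer, the lowest periodic eigenvalue of $-\partial_\ph^2+U_{J'}$ is $E_{J'}(\lambda,0)$. Hence $\cE_{J'}<p\varepsilon\le p\,\cE_J$.

\medskip\noindent
\emph{Case 2: $J$ is an integer and $\lambda\ge\frac12$.} Here $\cE_J=E_J(\lambda,0)$ and $n=2J$ is even, so $T_n$ and $T_{n+1}$ have the same index set. We mark the entries of $T_{n+1}$ with primes. Let $-\mu$ be the lowest eigenvalue of $T_n$, with positive eigenvector $x$. Since $\delta_0=0$ and $\nu_0>0$, we have $\mu>0$. The function
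\[
\Gamma(t)=\frac{1-t/(n+1)}{1-t/n},\qquad t<n,
\]
is strictly increasing, with $\Gamma(0)=1$. Put $\theta_0=1$ and $\theta_k=\Gamma(k-1)>1$ for $k\ge2$. Because $2\lambda\ge1$,
\[
\delta_k'=\Gamma(k-2\lambda)\,\delta_k\le\theta_k\delta_k,\qquad
\nu_k'=\Gamma(k)\Gamma(k+1)\,\nu_k\ge\theta_k\theta_{k+2}\,\nu_k .
\]
The vector $x_k'=x_k/\sqrt{\theta_k}$ therefore satisfies
\[
\av{x',(T_{n+1}+\mu)x'}<\av{x,(T_n+\mu)x}=0 .
\]
By Lemma~\ref{lem:xbasis}, $\cE_{J'}\le E_{J'}(\lambda,0)<p\,E_J(\lambda,0)$.

\medskip\noindent
\emph{Case 3: $J$ is an integer and $\lambda\le\frac12$.} Let $\psi=\psi_{\lambda,0}$, and put
\[
V=\sum_m m^2\psi_m^2,\qquad M=\sum_m b_m\psi_m\psi_{m+1},\qquad \eta=\lambda M-V=-\cE_J\ge0 .
\]
Take the trial state of spin $J'$ whose entry at $m+\frac12$ is $\psi_m$. Its variance is $V$, and its mean spin is
\[
M'=\sum_{m=-J}^{J-1}b_m\psi_m\psi_{m+1}\sqrt{1+\frac1{J+m+1}}\ .
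\]
The numbers $b_m\psi_m\psi_{m+1}$ are invariant under $m\mapsto-m-1$, and $\sqrt{1+1/t}$ is convex. So $M'\ge qM$, where we take $q=\sqrt{1+1/J'}$ for $J\ge2$, and the exact value $q=\frac12(\sqrt2+\sqrt{3/2})>1.3$ for $J=1$. It suffices to show that $V-\lambda qM<p(V-\lambda M)$, that is,
\begin{equation}\label{eq:need}
\frac{V}{\lambda M}>1-2J(q-1).
\end{equation}

Let $\psi^{\rm e}$ and $\psi^{\rm o}$ be the restrictions of $\psi$ to even and odd $m$. The eigenvalue equation gives
\[
\sum_{m\text{ even}}(m^2+\eta)\psi_m^2=\sum_{m\text{ odd}}(m^2+\eta)\psi_m^2=\frac{\lambda M}2
=\lambda\av{\psi^{\rm e},J_x\psi^{\rm o}}\le\lambda J\,\|\psi^{\rm e}\|\,\|\psi^{\rm o}\| .
\]
Multiplying the two sums gives $\eta(1+\eta)\le\lambda^2J^2\le J^2/4$. The odd sum is at most $(1+\eta)V$. Hence
\[
\frac V{\lambda M}\ge\frac1{2+2\eta}\ge\frac1{1+\sqrt{1+J^2}} .
\]
For $J=1$ this exceeds $0.4$, and the right side of \eqref{eq:need} is less than $0.4$. For $J\ge2$ we have $q-1=1/(J'(q+1))\ge1/(2J+\frac32)$, so the right side of \eqref{eq:need} is at most $1/(1+4J/3)$. Since $\sqrt{1+J^2}<4J/3$, \eqref{eq:need} holds again. This completes the proof of \eqref{eq:order}.

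\medskip
Given $0<X<1$, choose $\lambda$ with $X_{J'}(\lambda)=X$. By \eqref{eq:support},
\[
F_{J'}(X)=\lambda X+\cE_{J'}(\lambda)/J'<\lambda X+\cE_J(\lambda)/J\le F_J(X).
\]

\medskip\noindent
\emph{Convexity of $G_J$.} We use the following theorem of Suzuki and Fisher \cite{SF}. Consider finitely many spins $\frac12$, with Pauli matrices $\sigma_i^x,\sigma_i^y,\sigma_i^z$ and Hamiltonian
\[
\mathcal H=-\sum_{i<l}\big(A_x\sigma^x_i\sigma^x_l+A_y\sigma^y_i\sigma^y_l+A_z\sigma^z_i\sigma^z_l\big)-h\sum_i\sigma_i^x,
\qquad A_x\ge\max(|A_y|,|A_z|).
\]
Then for every $\beta>0$, all zeros of $h\mapsto\tr e^{-\beta\mathcal H}$ are purely imaginary.

Let $J$ be an integer, and let $S_x,S_y,S_z$ be the total spin components of $2J$ spins $\frac12$. Up to a constant, $\mathcal H=-S_x^2-S_y^2-\lambda S_x$ has the above form, with $A_x=A_y=\frac12$ and $A_z=0$. The function $Z(\lambda)=\tr e^{-\beta\mathcal H}$ is even, entire and of exponential type. So $Z(\lambda)=Z(0)\prod_l(1+\lambda^2/\tau_l^2)$ with real $\tau_l$, and $\beta^{-1}\log Z$ is concave in $\lambda^2$.

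On the sector of total spin $S\in\{0,1,\dots,J\}$ we have $\mathcal H=S_z^2-\lambda S_x-S(S+1)$. By Theorem~\ref{thm:convex}, the lowest eigenvalue there is $\cE_S(\lambda)-S(S+1)$. By \eqref{eq:order}, it is smallest for $S=J$. Letting $\beta\to\infty$, we find that $-\cE_J$ is concave in $\lambda^2$. Since $-\cE_J'=JX_J$, the ratio $\lambda/X_J(\lambda)$ is nondecreasing. Finally, $G_J'(X^2)=\lambda/(2X)$ with $\lambda=F_J'(X)$, so $G_J'$ is nondecreasing. \qed

\section{Proof of Theorem \ref{thm:bif}}\label{sec:bif}

In this section $J$ is a half-integer. Put $B(\lambda)=D_1(E_0)$, the coefficient of $s^2$ in Lemma~\ref{lem:pos}. Then
\begin{equation}\label{eq:crit}
s_J(\lambda)>0\quad\Longleftrightarrow\quad B(\lambda)<4\pi^2 .
\end{equation}
Indeed, if $B<4\pi^2$, then $\Phi(E_0,s^2)<0$ for small $s>0$, and \eqref{eq:lower} applies. If $B\ge4\pi^2$, then $D(E_0,s)\ge4\pi^2s^2>4\sin^2\pi s$ for all $s>0$. So $E_J(\lambda,s)\ne E_0$ for all $s>0$. As $E_J(\lambda,s)\to\infty$ with $s$, it follows that $E_J(\lambda,s)>E_0$.

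\subsection{Uniqueness of the Threshold}

We show that $B$ is strictly increasing. Let $y_1,y_2$ solve $-y''+Uy=E_0y$ with $y_1(0)=y_2'(0)=1$ and $y_1'(0)=y_2(0)=0$. Then $y_1$ is even, $y_2$ is odd, and $y_1y_2'-y_1'y_2=1$. The solution $y_1$ is a multiple of $e^{(\lambda/2)\cos\ph}\Psi$, with $\Psi$ as in Lemma~\ref{lem:xbasis}. So it is antiperiodic, positive on $(-\pi,\pi)$, and has a simple zero at $\pi$.

Constancy of the Wronskian gives $y_2(\ph+2\pi)=-y_2(\ph)+c\,y_1(\ph)$ for a constant $c$. Differentiating at $\ph=-\pi$ and using $y_1'(\pi)y_2(\pi)=-1$, we get
\begin{equation}\label{eq:c}
y_2'(\pi)+\tfrac c2\,y_1'(\pi)=0,\qquad c=2y_2(\pi)y_2'(\pi).
\end{equation}
Define $f=y_1y_2$ and $g=y_1\big(y_2+\frac c2y_1\big)$.

\begin{lemma}\label{lem:B}
We have
\begin{equation}\label{eq:B}
B(\lambda)=8\lambda^2\iint_{0<\ph<\xi<\pi}f(\ph)\,g(\xi)\,\sin\ph\,\sin\xi\ d\ph\,d\xi .
\end{equation}
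\end{lemma}
\begin{proof}
Let $k(\xi,\ph)=y_2(\xi)y_1(\ph)-y_1(\xi)y_2(\ph)$ be the Cauchy kernel at $s=0$. Expand the transfer matrix of \eqref{eq:hill} to second order in $i\lambda s\sin\ph$ and take the trace. This gives
\[
B=-\lambda^2\iint_{-\pi<\ph<\xi<\pi}k(\xi,\ph)\,k(\ph+2\pi,\xi)\sin\ph\,\sin\xi\ d\ph\,d\xi .
\]
Here $k(\ph+2\pi,\xi)=k(\xi,\ph)+c\,y_1(\ph)y_1(\xi)$. In terms of $\alpha=y_1^2\sin$, $\beta=y_1y_2\sin$ and $\gamma=y_2^2\sin$, the integrand is
\[
\big[\alpha(\ph)\gamma(\xi)+\gamma(\ph)\alpha(\xi)\big]-2\beta(\ph)\beta(\xi)+c\big[\alpha(\ph)\beta(\xi)-\beta(\ph)\alpha(\xi)\big].
\]
The functions $\alpha,\gamma$ are odd and $\beta$ is even. So the first bracket integrates to zero, and the other terms give
\begin{equation}\label{eq:B2}
B=4\lambda^2\Big(\int_0^\pi\beta\Big)^2+4\lambda^2c\iint_{0<\ph<\xi<\pi}\beta(\ph)\,\alpha(\xi)\,d\ph\,d\xi .
\end{equation}
This is \eqref{eq:B}.
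\end{proof}

\begin{lemma}\label{lem:y2}
$y_2'>0$ on $[0,\pi]$. In particular $c>0$, and $f,g>0$ on $(0,\pi)$.
\end{lemma}
\begin{proof}
Suppose that $x\in(0,\pi]$ is the first zero of $y_2'$. Then $y_2>0$ on $(0,x]$ and $y_2''(x)\le0$, so $U(x)\le E_0$. We have $U'=\lambda\sin\ph\,(\frac\lambda2\cos\ph+J+\frac12)$. If $U'$ vanished somewhere in $(0,x)$, then $\lambda>2J+1$, and $U$ would decrease from that point up to $\pi$. This would give $U(x)\ge U(\pi)>2>E_0$. So $U'>0$ on $(0,x)$. Integrating $(y_1y_2''-y_1'y_2')'=U'y_1y_2$ over $[0,x]$ yields $y_1(x)y_2''(x)>0$, a contradiction.
\end{proof}

From now on a dot denotes $\lambda\,\partial_\lambda$ at fixed $\ph$, and $W=-y_1'/y_1$.

\begin{lemma}\label{lem:W}
$0\le\dot W\le W$ on $[0,\pi)$.
\end{lemma}
\begin{proof}
Put $v=-\Psi'/\Psi$, so that $W=v+\frac\lambda2\sin\ph$. It suffices to show that $0\le\dot v\le v$. By \eqref{eq:ince},
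\begin{equation}\label{eq:ric}
v'=v^2+\lambda\kappa+E_0,\qquad v(0)=0,\qquad\text{where }\ \kappa=v\sin\ph+J\cos\ph=\frac{J_x\Psi}{\Psi}.
\end{equation}
By Lemma~\ref{lem:xbasis}, $\kappa$ is an average of the numbers $J-k$, with weights proportional to $c_k\tan^k(\ph/2)$ for some $c_k>0$. Thus $|\kappa|\le J$, and $\kappa$ is nonincreasing on $[0,\pi)$.

\emph{Step 1: $v$ is increasing.} Differentiating \eqref{eq:ric} and using $(y_1^2)'=-2Wy_1^2$, we get on $(0,\pi)$
\begin{equation}\label{eq:vprime}
(y_1^2v')'=\lambda y_1^2\,(v\cos\ph-J\sin\ph)=\lambda y_1^2\,\frac{\kappa\cos\ph-J}{\sin\ph}<0 .
\end{equation}
As $\ph\to\pi$, $y_1^2v'\to y_1'(\pi)^2>0$. Hence $v'>0$ and $v>0$ on $(0,\pi)$.

\emph{Step 2: $R=v^2+\lambda v\sin\ph$ is increasing.} We have $R'=2Wv'+\lambda v\cos\ph$, which is positive on $(0,\frac\pi2]$. On $(\frac\pi2,\pi)$ the function
\[
Q=\frac{v\,|\cos\ph|}{2W}=\frac{|\cos\ph|}{2+\lambda\sin\ph/v}
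\]
is increasing by Step 1. Integrating \eqref{eq:vprime} from $\ph$ to $\pi$ gives
\[
(y_1^2v')(\ph)>\lambda\int_\ph^\pi y_1^2\,v\,|\cos|=\lambda\int_\ph^\pi Q\cdot(-y_1^2)'\ge\lambda\,Q(\ph)\,y_1^2(\ph).
\]
This says that $R'(\ph)>0$.

\emph{Step 3.} Applying $\lambda\partial_\lambda$ to \eqref{eq:ric} gives $\dot v'=2W\dot v+\lambda\kappa+\dot E_0$. Therefore
\[
(y_1^2\dot v)'=y_1^2\,(\lambda\kappa+\dot E_0),\qquad
\big(y_1^2(v-\dot v)\big)'=y_1^2\,(E_0-\dot E_0-R).
\]
Both factors in parentheses on the right are nonincreasing in $\ph$. So each derivative can change sign only from positive to negative. The functions $y_1^2\dot v$ and $y_1^2(v-\dot v)$ vanish at $0$. They also tend to zero at $\pi$, because $\Psi/\cos(\ph/2)$ is positive and smooth in $(\lambda,\ph)$. Hence both are nonnegative.
\end{proof}

Both $f$ and $g$ solve $z'=1-2Wz$. Applying $\lambda\partial_\lambda$, we obtain on $(0,\pi)$
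\[
\Big(\frac{2f+\dot f}{y_1^2}\Big)'=\frac{2(1-\dot Wf)}{y_1^2},\qquad
\Big(\frac{\dot g}{y_1^2}\Big)'=-\frac{2\dot Wg}{y_1^2}\le0 .
\]
By Lemmas \ref{lem:y2} and \ref{lem:W}, $1-\dot Wf\ge1-Wf=y_1y_2'>0$. As $f(0)=0$ for all $\lambda$, it follows that $2f+\dot f>0$. So $\lambda^2f(\ph)$ is strictly increasing in $\lambda$.

The potential $U$ is even about $\pi$. So $y_1$ is odd about $\pi$, and $y_2+\frac c2y_1$ is even about $\pi$ by \eqref{eq:c}. Thus $g$ is odd about $\pi$, with $g'(\pi)=-1$ for every $\lambda$. Hence $\dot g=O((\pi-\ph)^3)$ and $\dot g/y_1^2\to0$ at $\pi$. It follows that $\dot g\ge0$.

By \eqref{eq:B}, the continuous function $B$ is strictly increasing. It is also unbounded. Indeed, $\kappa\le J$ gives $v\le J\tan(\ph/2)$, so $2W\le2J+\lambda$ on $[0,\frac\pi2]$. On that interval $f(\ph)\ge(1-e^{-(2J+\lambda)\ph})/(2J+\lambda)$, and so $\lambda^2f(\ph)\to\infty$ for $\ph>0$. For small $\lambda$ the optimal variance is less than $\frac14$, which is impossible for a centered state of half-integer spin. So $B<4\pi^2$ there, by \eqref{eq:crit}.

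Thus $B(\lambda)=4\pi^2$ has exactly one solution $\lambda_J^c$. The count of maximally squeezed states follows from \eqref{eq:crit} and Theorem~\ref{thm:convex}; at $X=1$ there is only one admissible state.

\subsection{The Asymptotics \eqref{eq:asym}}

Put $r=\sqrt{\lambda(J+\frac12)}$. Let $J\to\infty$ with $r$ between two positive constant multiples of $\log J$. Then $\lambda\to0$, and $U=-r^2\cos\ph+o(1)$ uniformly. The lowest antiperiodic eigenvalue of the Mathieu operator $-\partial_\ph^2-r^2\cos\ph$ is $-r^2+r/\sqrt2+O(1)$ \cite[\S28.8(i)]{DLMF}. Since $E_0$ is the lowest eigenvalue of $K$,
\begin{equation}\label{eq:E0}
E_0=-r^2+\frac r{\sqrt2}+O(1),\qquad U-E_0=r^2(1-\cos\ph)+O(r).
\end{equation}

We estimate \eqref{eq:B2}. Since $W\ge0$, we have $0\le y_1\le1$ and $0\le f\le\pi$ on $[0,\pi]$. Since $U-E_0=O(r^2)$, there is a constant $a>0$ such that $y_1\ge\frac12$ and $y_2\ge\ph/2$ on $[0,a/r]$. So the first integral in \eqref{eq:B2} is bounded, and the second lies between a positive multiple of $r^{-5}$ and a constant.

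To estimate $c$, fix a small $\delta>0$. By Gronwall's inequality and Lemma~\ref{lem:y2}, the numbers $y_2(\delta)$ and $y_2'(\delta)$ are positive and at most $e^{C\delta r}$, with $C$ independent of $\delta$. Also $y_2(\delta)\ge a/(2r)$. There is no turning point in $[\delta,\pi]$. By the Liouville--Green approximation, the solutions with initial data $(1,0)$ and $(0,1)$ at $\delta$ have values and derivatives at $\pi$ of the form
\[
\exp\Big(r\int_\delta^\pi\sqrt{1-\cos\ph}\,d\ph+o(r)\Big).
\]
The integral over $[0,\pi]$ equals $2\sqrt2$. Letting $\delta\to0$ and using \eqref{eq:c}, we find $\log c=4\sqrt2\,r+o(r)$. Since $\log\lambda=-\log J+o(\log J)$,
\[
\log B(\lambda)=4\sqrt2\,r-2\log J+o(\log J).
\]
Apply this with $2\sqrt2\,r=(1\pm\epsilon)\log J$, for small fixed $\epsilon>0$. As $B$ is increasing, the threshold satisfies $r\sim\log J/(2\sqrt2)$. This is the first formula in \eqref{eq:asym}.

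Now let $\lambda=\lambda_J^c$. The functions $\theta\mapsto\big(E_J(\theta\lambda,0)+\theta r^2\big)/r$ are concave on $(0,\infty)$. By \eqref{eq:E0} they converge pointwise to $\sqrt{\theta/2}$, so their derivatives at $\theta=1$ converge to $1/(2\sqrt2)$. Since $s_J(\lambda)=0$, we have $\partial_\lambda E_J(\lambda,0)=-JX_J^c$. Therefore
\[
r\Big(1-\frac{J}{J+1/2}\,X_J^c\Big)\longrightarrow\frac1{2\sqrt2}.
\]
As $r/J\to0$, we conclude that $1-X_J^c\sim1/(2\sqrt2\,r)\sim1/\log J$. \qed

\section{Conclusion}

Although minimizing a variance is not a convex problem, the S{\o}rensen--M{\o}lmer problem has no duality gap. For $0<X<1$ its solution is unique up to reflection, and its curves are strictly convex and ordered by spin. The entanglement depth criterion therefore holds as originally stated, with no convex hull and no minimum over smaller spins. For half-integer spin the symmetry breaks exactly once, at a polarization that approaches one logarithmically slowly. We have not proved the convexity of $G_J$ for half-integer $J\ge\frac32$, which is also observed numerically in \cite{Vit}. For those spins, $G_{J+1/2}$ is a convex lower bound by Theorem~\ref{thm:order}.

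\begin{thebibliography}{99}

\bibitem{ADS} J.~R. Anglin, P.~Drummond and A.~Smerzi, Exact quantum phase model for mesoscopic Josephson junctions, \emph{Phys. Rev. A} 64 (2001), 063605.

\bibitem{DSW} L.~Dammeier, R.~Schwonnek and R.~F. Werner, Uncertainty relations for angular momentum, \emph{New J. Phys.} 17 (2015), 093046.

\bibitem{Fadel} M.~Fadel and M.~Gessner, Relating spin squeezing to multipartite entanglement criteria for particles and modes, \emph{Phys. Rev. A} 102 (2020), 012412; arXiv:2004.01591.

\bibitem{Gross} C.~Gross, T.~Zibold, E.~Nicklas, J.~Est\`eve and M.~K. Oberthaler, Nonlinear atom interferometer surpasses classical precision limit, \emph{Nature} 464 (2010), 1165--1169.

\bibitem{Hyllus} P.~Hyllus, L.~Pezz\'e, A.~Smerzi and G.~T\'oth, Entanglement and extreme spin squeezing for a fluctuating number of indistinguishable particles, \emph{Phys. Rev. A} 86 (2012), 012337; arXiv:1204.5329.

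\bibitem{Lucke} B.~L\"ucke, J.~Peise, G.~Vitagliano, J.~Arlt, L.~Santos, G.~T\'oth and C.~Klempt, Detecting multiparticle entanglement of Dicke states, \emph{Phys. Rev. Lett.} 112 (2014), 155304.

\bibitem{MW} W.~Magnus and S.~Winkler, \emph{Hill's Equation}, Interscience, 1966.

\bibitem{DLMF} F.~W.~J. Olver et al.\ (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PBV} R.~Parhizkar, Y.~Barbotin and M.~Vetterli, Sequences with minimal time-frequency uncertainty, \emph{Appl. Comput. Harmon. Anal.} 38 (2015), 452--468.

\bibitem{Riedel} M.~F. Riedel, P.~B\"ohi, Y.~Li, T.~W. H\"ansch, A.~Sinatra and P.~Treutlein, Atom-chip-based generation of entanglement for quantum metrology, \emph{Nature} 464 (2010), 1170--1173.

\bibitem{SM} A.~S. S{\o}rensen and K.~M{\o}lmer, Entanglement and extreme spin squeezing, \emph{Phys. Rev. Lett.} 86 (2001), 4431--4434; arXiv:quant-ph/0011035.

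\bibitem{SF} M.~Suzuki and M.~E. Fisher, Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models, \emph{J. Math. Phys.} 12 (1971), 235--246.

\bibitem{UZ} V.~V. Ulyanov and O.~B. Zaslavskii, New methods in the theory of quantum spin systems, \emph{Phys. Rep.} 216 (1992), 179--251.

\bibitem{Vit} G.~Vitagliano, I.~Apellaniz, M.~Kleinmann, B.~L\"ucke, C.~Klempt and G.~T\'oth, Entanglement and extreme spin squeezing of unpolarized states, \emph{New J. Phys.} 19 (2017), 013027; arXiv:1605.07202.

\bibitem{Wineland} D.~J. Wineland, J.~J. Bollinger, W.~M. Itano and D.~J. Heinzen, Squeezed atomic states and projection noise in spectroscopy, \emph{Phys. Rev. A} 50 (1994), 67--88.

\end{thebibliography}
\end{document}
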